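# Pasting for Arbitrary Computads

Claude

*Autonomous unpublished manuscript*

## Overview

A diagram in a higher category can usually be evaluated in several ways. If two $2$-cells $\alpha\colon a\Rightarrow a'$ and $\beta\colon b\Rightarrow b'$ lie side by side, we may pass from $ab$ to $a'b'$ through $a'b$, through $ab'$, or in a single step. A pasting theorem says that such choices do not matter. Power [Pow90] proved one for $2$-categories and certain plane graphs. For the same graphs, Columbus [Col21] and Hackney, Ozornova, Riehl and Rovelli [HORR23] showed that every labeling in an $(\infty,2)$-category has a contractible space of compositions.

This text determines exactly which diagrams, in any dimension, have this property. We allow any computad $P$ as the shape of a diagram, so generators may form cycles and may have identities as their source or target. The ways of evaluating a cell $\phi$ in steps form a polyhedral complex $\operatorname{Sch}(\phi)$ of *schedules*. In the example above it is an interval. We need these complexes for all *patterns*. Roughly, a pattern is a $d$-cell in which some places, the *holes*, are reserved for generators of higher dimension. Precise definitions are in Chapter 1.

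**Theorem A.** *The following are equivalent for a computad $P$.*

1. *For all $n$, every labeling $\Lambda$ of $P_{\le n}$ in an $(\infty,n)$-category has a contractible space $C(\Lambda)$ of compositions.*
2. *All these spaces $C(\Lambda)$ are nonempty.*
3. *The pushouts that assemble the free strict $n$-categories $P_{\le n}^*$ from their generators are pushouts of $(\infty,n)$-categories.*
4. *For every pattern $\phi$ of positive dimension, $\operatorname{Sch}(\phi)$ has the integral homology of a point, and it is contractible if $\phi$ has at most one hole.*

We call such computads *pastable*. The remaining theorems work out condition (4).

### Dimension two

A *scalar* of a $2$-computad $P$ is a non-identity $2$-cell $1_x\Rightarrow 1_x$ of $P^*$.

**Theorem B.** *A $2$-computad is pastable if and only if it has no scalars.*

This is the optimal form of the $(\infty,2)$-categorical pasting theorem. Power's graphs have no scalars, because their faces have nonempty domains. The theorem also covers the multiplication and unit of a monad, and the unit and counit of an adjunction, taken as generators without relations.

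### Higher dimensions

Forest's torsion-free complexes [For22] are a standard notion of higher pasting diagram. One of his axioms prevents two generators from blocking each other. A *torsion cycle* (Definition 4.1) is the same phenomenon for any number of generators.

**Theorem C.** *A torsion-free complex is pastable if and only if it has no torsion cycle.*

A computad is *many-to-one* if the target of each generator of positive dimension is a generator. The sources are arbitrary and may be identities.

**Theorem D.** *Every many-to-one computad is pastable.*

### Counterexamples

A computad is *non-unital* if no generator has an identity as its source or target. Henry's conjecture, in the form recorded by Campion [Cam23], asserts that all non-unital computads are pastable. It is false, even for the regular computads of [Hen18], whose generators have spherical boundaries.

**Theorem E.**

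(a) *There is a non-unital $3$-computad with $15$ generators that is not pastable.*

(b) *For each $k\ge3$ there is a finite regular $4$-computad $R_k$ that is a torsion-free complex and is not pastable. The space of $4$-cells of the free $(\infty,4)$-category on $R_k$ has a component equivalent to $S^{k-2}$.*

Both dimensions are the least possible, by Theorem B and by [Cha26] respectively.

Chapter 1 contains the definitions, and Chapter 2 relates schedules to spaces of cells. Chapters 3 and 4 compute complexes of schedules. Chapter 5 collects the results.

### Related work

The most general earlier statements are due to Campion [Cam23], for torsion-free complexes, and to Chanavat [Cha26], for directed complexes with frame-acyclic molecules. The latter include all regular $3$-computads. Both give sufficient conditions only, and both concern only non-unital computads.

Theorem E(b) contradicts Theorem B of [Cam23] as it is stated there, for all torsion-free complexes. Our Theorem C supplies the missing hypothesis. That hypothesis holds for Steiner's loop-free complexes (Remark 4.4), so Campion's conclusions about orientals, Gray cubes and objects of $\Theta$ stand. There is no conflict with [Cha26], since $R_k$ has a molecule that is not frame-acyclic.

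Several of our tools have antecedents. The simplicial space in Lemma 2.2 extends Columbus's calculus of marked subgraphs to all dimensions. We evaluate it with the necklace formula of Dugger and Spivak [DS11], in the form given by Barkan and Steinebrunner [BS23]. Schedules are close to Ziemiański's cube chains [Zie17], Campion's posets of decompositions and Chanavat's pre-layerings. Lemma 1.4 is a case of Bestvina–Brady Morse theory [BB97], and a version of Lemma 1.5 appears in [Cam23]. Lemma 3.1 is essentially the termination theorem of Delpeuch and Vicary [DV22], of which we include a short proof.

As in [HORR23], our spaces of compositions are homotopy invariant. The results therefore apply to any of the equivalent models of [BSP21], and in dimension two to categories enriched over quasi-categories.

## 1 Computads and Schedules

This chapter introduces the two sides of Theorem A and ends with two elementary contractibility lemmata. We compose in diagrammatic order, and $*$ denotes the composition of $d$-cells along a $(d-1)$-cell.

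### 1.1 Labelings and compositions

A computad $P$ has sets $P_n$ of generators, skeleta $P_{<n}$ and $P_{\le n}$, and a free strict $\omega$-category $P^*$. Each $g\in P_n$ with $n\ge1$ has a source $sg$ and a target $tg$, which are parallel $(n-1)$-cells of $P^*_{<n}$. Every non-identity $n$-cell is a composite of whiskered $n$-generators, and the number of occurrences of each $n$-generator in it is well defined.

An $n$-fold simplicial space $Y$ is *reduced* if each $Y_{k_1,\dots,k_i,0,\bullet,\dots,\bullet}$ is constant. Let $\mathrm{Seg}_n$ be the $\infty$-category of reduced $n$-fold simplicial spaces that are Segal in each variable. The space of $j$-cells of $Y$ is $Y_{1,\dots,1,0,\dots,0}$, with $j$ ones.

Strict $n$-categories form the full subcategory of levelwise discrete objects. The $(\infty,n)$-categories are the *complete* objects, those for which each Segal space $Y_{1,\dots,1,\bullet,0,\dots,0}$ is complete. We embed $\mathrm{Seg}_{n-1}$ in $\mathrm{Seg}_n$ as the objects that are constant in the last variable.

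Let $D_n$ be the free $n$-cell. For an $n$-computad $Q$, form the pushout
$$W(Q)=Q_{<n}^*\amalg_{Q_n\times\partial D_n}(Q_n\times D_n)$$
in $\mathrm{Seg}_n$, and let $E(Q)$ be its space of $n$-cells. For $n=0$, both are the set $Q_0$.

**Definition 1.1.** A *labeling* of $Q$ in an $(\infty,n)$-category $\mathbb A$ is a map $\Lambda\colon W(Q)\to\mathbb A$. Its *space of compositions* $C(\Lambda)$ is the fibre of
$$\operatorname{Map}(Q^*,\mathbb A)\to\operatorname{Map}(W(Q),\mathbb A)$$
over $\Lambda$. A computad $P$ is *pastable* if $W(P_{\le n})\to P_{\le n}^*$ is an equivalence for all $n$.

We show in Chapter 5 that this agrees with the usage in the overview. If $Q_{<n}$ is pastable, a labeling just assigns to each generator, dimension by dimension, a cell of $\mathbb A$ with the prescribed boundary. In that case $W(Q)$ is the free weak $n$-category on $Q$.

### 1.2 Patterns, contexts and schedules

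Fix a computad $P$. A *family* of generators is a set with a map, called *type*, to the generators of $P$. For an element $v$ of a family, we write $\dim v$, $s_dv$ and $t_dv$ for the dimension, $d$-source and $d$-target of its type. If $\dim v=d$, the last two are the type itself.

If all elements of $V$ have dimension at least $d$, let $P_{<d}[V]$ be the $d$-computad obtained from $P_{<d}$ by adding, for each $v\in V$, a $d$-generator $v$ parallel to $s_dv$.

**Definition 1.2.** Let $V$ and $U$ be finite families of generators, of dimensions $\ge d$ and $>d$ respectively.

(a) A *$d$-pattern* on $V$ is a $d$-cell of $P_{<d}[V]^*$ in which each element of $V$ occurs exactly once. Its *holes* are the $v$ with $\dim v>d$.

(b) A *$d$-context* with holes $U$ is a $d$-cell of $P_{<d}[P_d\sqcup U]^*$ in which each element of $U$ occurs exactly once.

A context $c$ has a *source* and a *target*. These are the $d$-cells of $P^*$ obtained by substituting $s_du$, respectively $t_du$, for every hole $u$. Substituting instead the $(d+1)$-generator $u$ of $P_{<d+1}[U]$ gives a $(d+1)$-pattern $\hat c$ on $U$, which goes from the source of $c$ to its target.

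An ordered partition $U_1,\dots,U_m$ of $U$ into nonempty blocks *refines* $c$ into contexts $c^1,\dots,c^m$. Here $c^j$ has holes $U_j$. It arises from $c$ by substituting targets for the holes in earlier blocks and sources for those in later blocks. The interchange law gives $\hat c=\hat c^1*\dots*\hat c^m$.

**Definition 1.3.** Let $d\ge1$. A *schedule* of a $d$-pattern $\phi$ on $V$ is a sequence $(c_1,\dots,c_r)$ of $(d-1)$-contexts whose sets of holes are nonempty and partition $V$, and such that $\phi=\hat c_1*\dots*\hat c_r$. If $V=\emptyset$, there is one empty schedule. We write $\sigma\le\tau$ if $\sigma$ arises by refining the terms of $\tau$.

The ordered partitions of a $k$-element set are the nonempty faces of the permutohedron of dimension $k-1$. Hence the schedules below $(c_1,\dots,c_r)$ are the faces of a product of permutohedra, of dimension $|V|-r$. The poset of schedules is therefore the face poset of a regular CW complex whose cells are convex polytopes. We write $\operatorname{Sch}(\phi)$ for both the poset and the complex.

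Call a space *acyclic* if it has the integral homology of a point. Condition (4) of Theorem A says that the following holds for all $d\ge1$.

> $(\mathrm S_d)$ For each $d$-pattern $\phi$, the complex $\operatorname{Sch}(\phi)$ is acyclic, and it is contractible if $\phi$ has at most one hole.

Condition $(\mathrm S_1)$ always holds. Indeed, a $1$-pattern is a path and a $0$-context has at most one hole, so there is exactly one schedule.

### 1.3 Two contractibility lemmata

**Lemma 1.4.** *Let $K$ be a regular CW complex whose cells are convex polytopes, and let $h$ be a function from its vertices to $\mathbb N$. Suppose that each cell has a unique highest vertex, its top. Suppose also that, for each vertex $x$, the cells with top $x$ are exactly the faces containing $x$ of a single cell $C_x$. Then $K$ is homotopy equivalent to the set of vertices $x$ with $C_x=\{x\}$.*

*Proof.* Filter $K$ by the height of the tops. Each stage attaches polytopes $C_x$ along the union of their faces that do not contain $x$. If $C_x=\{x\}$, this adds an isolated point. Otherwise, projection from $x$ identifies that union with the vertex figure at $x$, which is contractible. So the homotopy type does not change. ∎

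Given a relation $\to$ on a finite set $V$, let $\operatorname{OP}(V,\to)$ be the subcomplex of the permutohedron formed by the ordered partitions in which $v$ lies in a strictly earlier block than $w$ whenever $v\to w$.

**Lemma 1.5.** *The complex $\operatorname{OP}(V,\to)$ is empty if $\to$ has a cycle, and contractible otherwise.*

*Proof.* The first claim is clear. For the second, fix a linear order extending $\to$, and let $h(x)$ count the inversions of a vertex $x$ with respect to it. The top of a cell lists each block in decreasing order. No two elements of a decreasing run of $x$ are related by $\to$, so the maximal decreasing runs form a cell $C_x$. Lemma 1.4 applies, and only the increasing list has $C_x=\{x\}$. ∎

## 2 Spaces of Cells

In this chapter we show that $P$ is pastable if and only if it satisfies $(\mathrm S_d)$ for all $d$. In the first two sections, $Q$ is an $n$-computad such that $Q_{<n}$ is pastable.

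### 2.1 A simplicial model

A *necklace* is a wedge $\Delta^{m_1}\vee\dots\vee\Delta^{m_r}$ of simplices, its *beads*, glued last vertex to first. Necklaces and endpoint-preserving maps form a category $\mathrm{Nec}$.

**Theorem 2.1** ([BS23, Introduction]). *The reflection $L$ from simplicial spaces to Segal spaces satisfies $(LX)_0=X_0$ and*
$$(LX)_1\simeq\operatorname*{colim}_{N\in\mathrm{Nec}^{\mathrm{op}}}\operatorname{Map}(N,X).$$
*The reflection from reduced $n$-fold simplicial spaces to $\mathrm{Seg}_n$ is $L_n\circ\dots\circ L_1$, where $L_j$ applies $L$ in the $j$-th variable.*

For $n\ge1$, let $Q\langle m\rangle$ be the $(n-1)$-computad obtained from $Q_{<n}$ by adding a generator $(g,j)$ parallel to $sg$ for all $g\in Q_n$ and $1\le j\le m$.

**Lemma 2.2.** *Let $n\ge1$. Then $W(Q)$ has the same $j$-cells as $Q^*$ for $j<n$. Moreover, there is a simplicial space $X$ with $X_m=E(Q\langle m\rangle)$ and*
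$$E(Q)\simeq\operatorname*{colim}_{N\in\mathrm{Nec}^{\mathrm{op}}}\operatorname{Map}(N,X).$$
*An operator $\theta\colon[m']\to[m]$ replaces $(g,j)$ by $tg$ if $j\le\theta(0)$, by $sg$ if $j>\theta(m')$, and by $(g,i)$ if $\theta(i-1)<j\le\theta(i)$.*

*Proof.* We use induction on $n$. Regard objects of $\mathrm{Seg}_n$ as simplicial objects of $\mathrm{Seg}_{n-1}$ by means of the last variable. Let $Y$ be the degreewise pushout of the span defining $W(Q)$.

In degree $m$, the inclusion $\partial D_n\to D_n$ is the inclusion of two parallel $(n-1)$-cells into $m+2$ of them, indexed by the maps $[m]\to[1]$. Already on multisimplicial sets, this is a pushout of $m$ copies of $\partial D_{n-1}\to D_{n-1}$. Since $Q_{<n}^*=W(Q_{<n})$, we get $Y_m=W(Q\langle m\rangle)$, with the stated operators.

By induction, the cells of $Y_m$ of dimension less than $n-1$ do not depend on $m$. So $Y$ is reduced, and its reflection into $\mathrm{Seg}_n$ is $W(Q)$. As $Y$ is Segal in the first $n-1$ variables, Theorem 2.1 gives $W(Q)=L_nY$. Both claims follow. ∎

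The lower cells of $W(Q)$ are discrete, so levelwise $\pi_0$ preserves its Segal conditions. The resulting strict category has the universal property of $Q^*$. Thus $\pi_0E(Q)$ is the set of $n$-cells of $Q^*$. We write $E(\psi)$ for the component of a cell $\psi$. Then $Q$ is pastable if and only if all $E(\psi)$ are contractible.

### 2.2 Occurrences

Put $G=Q_n$. Any map of sets $G'\to G$ defines a computad $Q'=Q_{<n}[G']$ over $Q$, which we call a *relabeling*.

Let $\mathbb F(G)$ be the groupoid of finite sets over $G$, with disjoint union as its symmetric monoidal structure. Its $n$-fold delooping $B^n\mathbb F(G)\in\mathrm{Seg}_n$ has the space $\mathbb F(G)^{k_1\cdots k_n}$ in degree $(k_1,\dots,k_n)$. Sending each $g\in G$ to the singleton over $g$ defines a map $W(Q)\to B^n\mathbb F(G)$. On $n$-cells we obtain a map $H\colon E(Q)\to\mathbb F(G)$, natural in relabelings. We think of $H(e)$ as the set of occurrences of generators in $e$.

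**Lemma 2.3.** *We have $E(Q')\simeq E(Q)\times_{\mathbb F(G)}\mathbb F(G')$. Hence $E(Q')\to E(Q)$ is a covering, and its fibre over $e$ is the set of lifts of $H(e)\to G$ to $G'$.*

*Proof.* This is clear for $n=0$. For $n\ge1$, let $X$ and $X'$ be the simplicial spaces of Lemma 2.2. The delooping gives a simplicial map $X_m\to\mathbb F(G)^m$. By its values on generators, this is the map $H$ of $Q\langle m\rangle$ followed by the projection
$$\mathbb F(Q_{n-1}\sqcup G\times\{1,\dots,m\})=\mathbb F(Q_{n-1})\times\mathbb F(G)^m\to\mathbb F(G)^m.$$
By induction, $X'_m=X_m\times_{\mathbb F(G)^m}\mathbb F(G')^m$. A lift on a disjoint union is the same as a lift on each summand. Therefore
$$\operatorname{Map}(N,X')\simeq\operatorname{Map}(N,X)\times_{\mathbb F(G)}\mathbb F(G')$$
naturally in the necklace $N$. Colimits of spaces are stable under pullback, so the claim follows. ∎

A *linear lift* of an $n$-cell $\psi$ is a cell $\phi$ over $\psi$, in a relabeling along some $V\to G$, in which each element of $V$ occurs exactly once.

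**Corollary 2.4.**

(a) *If $Q$ is pastable, so is every relabeling $Q'$. In this case the cells of $Q'^*$ over $\psi$ correspond, naturally in $G'$, to the lifts $H(\psi)\to G'$.*

(b) *In general, every $\psi$ has a linear lift $\phi$, and any two differ by a bijection over $G$. The map $E(\phi)\to E(\psi)$ is a regular covering. Its group consists of the permutations of $V$ over $G$ that fix $\phi$.*

*Proof.* For (a), coverings of contractible spaces are trivial. For (b), let $V\to G$ have the multiplicities of $\psi$. The bijective lifts $H(e)\to V$ form a principal $\operatorname{Aut}_G(V)$-bundle over $E(\psi)$, and its components are the spaces $E(\phi)$. ∎

We return to the computad $P$. If $P_{<d}$ is pastable, then $E(\phi)$ and $E(c)$ are defined for all $d$-patterns $\phi$ and $d$-contexts $c$.

**Lemma 2.5.** *Suppose that $P_{\le d}$ is pastable. Let $\phi$ be a $d$-pattern, and let $c$ be the $d$-context obtained by replacing each non-hole by its type. Then $E(\phi)\simeq E(c)$. Every $d$-context arises in this way.*

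*Proof.* The patterns that give rise to $c$ are its linear lifts. Let $V_0$ be the set of non-holes of $\phi$. By Corollary 2.4(b), it suffices to show that a type-preserving permutation $\pi$ of $V_0$ fixing $\phi$ is trivial.

Substitute sources for the holes of $\phi$. This gives a cell of the relabeling $P_{<d}[P_d\sqcup V_0]$ of $P_{\le d}$ that is fixed by $\pi$. By Corollary 2.4(a), the cell corresponds to a map $\lambda$ into $P_d\sqcup V_0$ with $\pi\lambda=\lambda$. The image of $\lambda$ contains $V_0$, so $\pi$ is the identity. ∎

### 2.3 A colimit over schedules

**Proposition 2.6.** *Let $d\ge1$, let $P_{<d}$ be pastable and let $\phi$ be a $d$-pattern on $V$. There is a functor $\Phi$ from $\operatorname{Sch}(\phi)^{\mathrm{op}}$ to spaces with*
$$\Phi(c_1,\dots,c_r)\simeq E(c_1)\times\dots\times E(c_r)\qquad\text{and}\qquad\operatorname{colim}\Phi\simeq E(\phi).$$

*Proof.* Apply Lemma 2.2 to $Q=P_{<d}[V]$. Since $X_0$ is discrete, $\pi_0\operatorname{Map}(N,X)=\operatorname{Map}(N,\pi_0X)$. Let $\mathcal N$ be the category of necklaces in $\pi_0X$ with composite $\phi$. Then $E(\phi)$ is the colimit of the functor $\Psi$ on $\mathcal N^{\mathrm{op}}$ that sends a necklace to the product of the components of its beads.

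Counting occurrences shows that the long edge of each bead is a context $c$ with holes $U\subseteq V$. By Lemma 2.3, its component in $X_1$ is $E(c)$. The long-edge map $X_m\to X_1$ is induced by the relabeling $(v,j)\mapsto v$. Each hole occurs only once, so over $E(c)$ this map is the trivial covering whose fibre is the set of maps $U\to\{1,\dots,m\}$. A bead is therefore a context together with such a map, and its component is equivalent to $E(c)$. It is nondegenerate if and only if the map is surjective.

Let $\mathcal N_0\subseteq\mathcal N$ be the full subcategory of necklaces without degenerate spine edges. A vertex of such a necklace is determined by the set of holes used before it. Hence collapsing the degenerate spine edges is a reflection of $\mathcal N$ onto $\mathcal N_0$. The functor $\Psi$ inverts the unit of this reflection, so we may restrict the colimit to $\mathcal N_0$.

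An object of $\mathcal N_0$ is a pair of schedules $\sigma\le\tau$, namely its spine and its sequence of long edges. There is a morphism $(\sigma,\tau)\to(\sigma',\tau')$, necessarily unique, exactly when $\sigma'\le\sigma\le\tau\le\tau'$. The projection $J(\sigma,\tau)=\tau$ is a cocartesian fibration. Its fibres have initial objects $(\tau,\tau)$, and $\Psi$ inverts all morphisms in the fibres.

Let $\Phi$ be the right Kan extension of $\Psi$ along $J^{\mathrm{op}}$. It is computed by limits over the fibres, so $\Psi\simeq\Phi\circ J^{\mathrm{op}}$. Finally, $J^{\mathrm{op}}$ is cofinal, being a cartesian fibration with weakly contractible fibres [Lur09, Lemma 4.1.3.2]. ∎

**Corollary 2.7.** *In the situation of Proposition 2.6, let $k=|V|$, and let $c$ range over the contexts that appear in schedules of $\phi$.*

(a) *$\operatorname{Sch}(\phi)$ is connected. If $k=1$, there is only one $c$, and $E(\phi)\simeq E(c)$.*

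(b) *Suppose that every $E(c)$ is acyclic, and contractible when $c$ has one hole. Then $E(\phi)\simeq\operatorname{Sch}(\phi)$.*

(c) *Let $k\ge2$. Suppose that $E(\phi)$ is acyclic, and that $E(c)$ is acyclic when $c$ has fewer than $k$ holes. Then every $E(c)$ is acyclic.*

*Proof.* (a) The values of $\Phi$ are connected, so the projection $p\colon E(\phi)\to\operatorname{Sch}(\phi)$ is bijective on components. For $k=1$ the complex has dimension zero.

(b) The values of $\Phi$ are acyclic, so $p$ is a homology isomorphism for every local coefficient system on $\operatorname{Sch}(\phi)$. It remains to compare fundamental groups.

Each schedule $\tau$ refines to a schedule $\sigma$ of one-hole contexts. So $\Phi(\tau)\to E(\phi)$ factors through the contractible space $\Phi(\sigma)$. A covering of $E(\phi)$ is a compatible family of coverings of the connected spaces $\Phi(\tau)$, and we have just seen that these are trivial. Thus $p$ induces an equivalence between the categories of coverings. By Whitehead's theorem, $p$ is an equivalence.

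(c) Let $E'$ be the colimit of $\Phi$ over the schedules with at least two terms. These form a complex of dimension at most $k-2$, and $E'$ has the homology of that complex. The space $E(\phi)$ arises from $E'$ by attaching $E(c)\times D^{k-1}$ along $E(c)\times S^{k-2}$ for each one-term schedule $(c)$. For $j\ge1$ we obtain an exact sequence
$$0=H_{k-1+j}(E(\phi))\to\bigoplus_{(c)}H_j(E(c))\to H_{k-2+j}(E')=0.\qquad∎$$

### 2.4 Sufficiency of the condition

**Proposition 2.8.** *Let $d\ge1$, and suppose that $(\mathrm S_e)$ holds for $1\le e<d$. Then $P_{<d}$ is pastable, and $E(\phi)\simeq\operatorname{Sch}(\phi)$ for every $d$-pattern $\phi$. In particular, $\operatorname{Sch}(\phi)$ is connected.*

*Proof.* We prove the following by induction on $e<d$.

1. For every $e$-pattern $\phi$, the space $E(\phi)$ is acyclic, and it is contractible if $\phi$ has at most one hole.
2. No nontrivial type-preserving permutation fixes an $e$-pattern.
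3. $P_{\le e}$ is pastable.

For $e=0$ there is nothing to show. Assume these statements for $e-1$. Lemma 2.5 and Corollary 2.7(b) then give $E(\phi)\simeq\operatorname{Sch}(\phi)$ for all $e$-patterns. For $e=d$ this is the assertion of the proposition. For $e<d$ it proves (1), by $(\mathrm S_e)$.

For (2), suppose that a permutation $\pi$ of prime order fixes $\phi$. It acts on the finite-dimensional acyclic complex $\operatorname{Sch}(\phi)$. If it fixed no schedule, the simplicial chains of the poset would form a free resolution of $\mathbb Z$ of finite length over a nontrivial finite cyclic group, which is impossible. So $\pi$ fixes a schedule, and hence each of its terms $c_i$.

Let $\chi$ be a linear lift of $c_i$. Permuting its holes by $\pi$ gives another linear lift of $c_i$. By Corollary 2.4(b), we have $\rho\pi\chi=\chi$ for some type-preserving permutation $\rho$ of the non-holes. Statement (2) for $e-1$ shows that $\pi$ fixes every hole of $c_i$. As $i$ was arbitrary, $\pi$ is trivial, a contradiction.

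For (3), let $\psi$ be an $e$-cell of $P^*$. A linear lift $\phi$ of $\psi$ is a pattern without holes, so $E(\phi)$ is contractible by (1). By (2) and Corollary 2.4(b), $E(\psi)\simeq E(\phi)$. ∎

### 2.5 Necessity of the condition

**Proposition 2.9.** *A pastable computad satisfies $(\mathrm S_d)$ for all $d\ge1$.*

*Proof.* We claim that, for every $d$-pattern $\phi$ on $V$, the space $E(\phi)$ is acyclic, and contractible if $\phi$ has at most one hole. We treat all $d$ at once, by induction on the *excess* $\sum_{v\in V}(\dim v-d)$.

If the excess is zero, the claim follows from Corollary 2.4(a). Otherwise, let $U\ne\emptyset$ be the set of holes, and let $c$ be the context of Lemma 2.5, so that $E(\phi)\simeq E(c)$. The $(d+1)$-pattern $\hat c$ has smaller excess and at most $|U|$ holes.

If $|U|=1$, then $E(c)\simeq E(\hat c)$ by Corollary 2.7(a), and this space is contractible by induction. If $|U|\ge2$, note that every $d$-context whose holes form a proper subset of $U$ comes from a pattern of smaller excess. So Corollary 2.7(c) applies to $\hat c$ and shows that $E(c)$ is acyclic. This proves the claim.

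Lemma 2.5 and Corollary 2.7(b) now give $\operatorname{Sch}(\phi)\simeq E(\phi)$ for all patterns of positive dimension. ∎

## 3 Schedules in Dimension Two

In this chapter we show that, in the absence of scalars, the complex of schedules of a $2$-pattern is contractible. The contraction moves cells on the left to earlier times.

Let $\phi$ be a $2$-pattern on $V$. A $1$-context is a path $w_0u_1w_1\cdots u_mw_m$, so its holes $u_i$ are ordered from left to right. An edge of $\operatorname{Sch}(\phi)$ has exactly one term with two holes. We direct the edge from the vertex in which the right hole comes first to the vertex in which the left hole comes first.

**Lemma 3.1.** *If $P_{<2}[V]$ has no scalars, then $\operatorname{Sch}(\phi)$ has no infinite directed edge path.*

*Proof.* Draw a vertex of $\operatorname{Sch}(\phi)$ as a string diagram, read from top to bottom. The nodes are the elements of $V$, placed at distinct heights. A wire follows an arrow from its creation, at a node or the upper boundary, to its consumption, at a node or the lower boundary. The regions are labeled by objects.

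A directed edge exchanges the heights of two consecutive nodes, moving the left one up and the right one down. It preserves the wires and their endpoints. Two nodes joined by a wire are never exchanged.

Suppose that there is an infinite directed path. Choose a node $u$ that takes part in infinitely many exchanges. Let $Z\neq\emptyset$ be the set of nodes exchanged with $u$ infinitely often. Consider a wire $e$ with an endpoint in $Z$. Then $u$ is not an endpoint of $e$.

At each stage, $u$ lies above $e$, to its right, below it, or to its left. This position changes exactly when $u$ is exchanged with an endpoint of $e$. By the direction of the exchanges, it changes only in the cyclic order
$$\text{above}\to\text{right}\to\text{below}\to\text{left}\to\text{above}.$$
These four steps exchange $u$ with the upper, lower, lower and upper endpoint respectively. So $u$ goes around $e$ infinitely often, and both endpoints of $e$ are nodes in $Z$.

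It follows that the diagram has a connected component $\Gamma$ that contains a node and does not meet the boundary. As $\Gamma$ is a connected plane graph, each of its faces meets a small regular neighbourhood of $\Gamma$ in a connected set. This set lies in one region of the original diagram, and we give the face the label of that region. This makes $\Gamma$ a string diagram in its own right. It has at least one node and no boundary wires, so it represents a scalar. ∎

**Proposition 3.2.** *If $P_{<2}[V]$ has no scalars, then $\operatorname{Sch}(\phi)$ is contractible.*

*Proof.* Let $x=(c_1,\dots,c_k)$ be a vertex, and write $c_i=a_iv_ib_i$ with hole $v_i$. Call $i<k$ a *descent* if $a_i=a_{i+1}(s_1v_{i+1})w_i$ for some, possibly empty, path $w_i$.

The terms $c_i,\dots,c_j$ form the right-to-left refinement of a context if and only if $i,\dots,j-1$ are descents. The context is then unique, namely
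$$a_jv_jw_{j-1}v_{j-1}\cdots w_iv_ib_i.$$
So the cells whose right-to-left vertex is $x$ correspond to the sets of descents of $x$. They are the faces containing $x$ of the cell $C_x$ given by the set of all descents.

In particular, only finitely many edges leave $x$. By Lemma 3.1 and König's lemma, the directed paths from $x$ have a maximal length $h(x)$. Every vertex of a cell can be reached from its right-to-left vertex along a directed path, so the latter is the top of the cell. By Lemma 1.4, $\operatorname{Sch}(\phi)$ is homotopy equivalent to a set. It is connected by Proposition 2.8. ∎

## 4 Schedules in Higher Dimensions

This chapter treats torsion-free complexes and many-to-one computads, and then constructs the two counterexamples.

### 4.1 Torsion-free complexes

We recall the definitions from [For22]. A *hypergraph* is a graded set $P$ with finite sets $g^-,g^+\subseteq P_{n-1}$ for each $g\in P_n$, $n\ge1$. For $M\subseteq P_n$, let $M^-$ and $M^+$ be the corresponding unions. Put $M^\mp=M^-\setminus M^+$ and $M^\pm=M^+\setminus M^-$.

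The set $M$ is *fork-free* if the sets $g^-$ with $g\in M$ are pairwise disjoint and so are the sets $g^+$. For $n=0$, it means that $M$ is a singleton. The set $M$ *moves* $A$ to $B$ if
$$B=(A\cup M^+)\setminus M^-\qquad\text{and}\qquad A=(B\cup M^-)\setminus M^+.$$
A *$d$-cell* $Z$ consists of finite fork-free sets $Z_{i,-},Z_{i,+}\subseteq P_i$ for $i\le d$, with $Z_{d,-}=Z_{d,+}=:Z_d$, such that both $Z_{i+1,-}$ and $Z_{i+1,+}$ move $Z_{i,-}$ to $Z_{i,+}$.

For $g\in P_n$, put $S_n(g)=T_n(g)=\{g\}$, and recursively $S_{i-1}(g)=S_i(g)^\mp$ and $T_{i-1}(g)=T_i(g)^\pm$. Let $\triangleleft_M$ be the transitive closure on $M$ of the relation $g^+\cap h^-\neq\emptyset$. For subsets, $A\triangleleft_MB$ means that $g\triangleleft_Mh$ for some $g\in A$ and $h\in B$.

A hypergraph is a *torsion-free complex* if it satisfies the following axioms. In the last two, $Z$ is any cell of dimension $d\ge1$, and $g,h$ have dimension greater than $d$.

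* **(T0)** The sets $g^-$ and $g^+$ are nonempty.
* **(T1)** Each $\triangleleft_{P_n}$ is irreflexive.
* **(T2)** For each $g$, the sets $S_i(g)$ and $T_i(g)$ form a cell.
* **(T3)** If $A=S_d(g)$ or $A=T_d(g)$ is contained in $Z_d$, then no $z\in Z_d\setminus A$ satisfies $A\triangleleft_{Z_d}\{z\}\triangleleft_{Z_d}A$.
* **(T4)** If $T_d(g)$ and $S_d(h)$ are disjoint subsets of $Z_d$, then $T_d(g)\triangleleft_{Z_d}S_d(h)\triangleleft_{Z_d}T_d(g)$ does not hold.

Forest proves that the cells of a torsion-free complex form the free strict $\omega$-category on a computad, whose generators are the cells in (T2). Composition takes disjoint unions of the top sets. Thus the $d$-generators occurring in $Z$ are the elements of $Z_d$, each once. By the definition of movement, $Z$ is determined by $Z_d$ and its source.

Suppose that $d\ge1$ and that $Z_d$ is partitioned into blocks of the form $S_d(v)$ or $T_d(v)$, with $\dim v\ge d$. The *quotient graph* has the blocks as vertices, and an edge $B\to B'$ if $B\ne B'$ and $B^+\cap B'^-\neq\emptyset$.

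By (T2), both $S_d(v)$ and $T_d(v)$ move $S_{d-1}(v)$ to $T_{d-1}(v)$. So either choice of the block $B$ has $B^\mp=S_{d-1}(v)$ and $B^\pm=T_{d-1}(v)$. Since $Z_d$ is fork-free, there is an edge from the block of $v$ to that of $w$ if and only if
$$T_{d-1}(v)\cap S_{d-1}(w)\ne\emptyset.\tag{4.1}$$
This observation uses no axiom other than (T2).

**Definition 4.1.** A finite family $U$ of generators of dimension greater than $d$ is *available* at a $d$-cell $Z$ if the sets $S_d(u)$ are pairwise disjoint subsets of $Z_d$. For $d\ge1$, let $Z/U$ be the quotient graph of the partition of $Z_d$ into these sets and singletons. We call $(Z,U)$ a *torsion cycle* of dimension $d$ if $Z/U$ contains a directed cycle.

**Proposition 4.2.** *Let $P$ be a torsion-free complex without torsion cycles of dimension less than $d$.*

(a) *There is at most one $d$-context with given holes $U$ and given source $Z$. It exists if and only if $U$ is available at $Z$ and $(Z,U)$ is not a torsion cycle.*

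(b) *If $d\ge1$, then $\operatorname{Sch}(\phi)$ is contractible for every $d$-pattern $\phi$.*

*Proof.* We use induction on $d$, the case $d=0$ being clear. Counting occurrences shows that availability is necessary, so assume it. Let $V$ consist of $U$ and of the elements of $Z_d$ outside all $S_d(u)$. Let $Y$ be the source of $Z$.

By counting again, a context with holes $U$ and source $Z$ is given by a $d$-pattern on $V$ starting at $Y$. Conversely, every such pattern gives a context with source $Z$, because $Z$ is determined by $Z_d$ and $Y$. We describe all schedules of all these patterns. They are the composable sequences of $(d-1)$-contexts starting at $Y$ whose holes form an ordered partition $V_1,\dots,V_r$ of $V$.

The set $Z_d$ is fork-free and moves $Y_{d-1}$. This has three consequences:

* The sets $S_{d-1}(v)$, $v\in V$, are pairwise disjoint.
* The sets $T_{d-1}(v)$ are disjoint from each other and from $Y_{d-1}$.
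* Each $S_{d-1}(v)$ lies in $Y_{d-1}\cup\bigcup_wT_{d-1}(w)$.

Suppose that the first $i-1$ contexts exist. The cell they reach has top set
$$\Bigl(Y_{d-1}\cup\bigcup_w T_{d-1}(w)\Bigr)\setminus\bigcup_w S_{d-1}(w),$$
where $w$ runs over $V_1\cup\dots\cup V_{i-1}$. There are no torsion cycles of dimension $d-1$. So, by induction, the $i$-th context exists if and only if $V_i$ is available at this cell, and it is then unique. By the three facts above and (4.1), this happens if and only if all predecessors in $Z/U$ of elements of $V_i$ lie in earlier blocks.

The sequences therefore form the complex $\operatorname{OP}(V,\to)$ of the graph $Z/U$, and we apply Lemma 1.5. If the graph has a cycle, there are no sequences and hence no patterns. Otherwise the complex is contractible. The composite is constant on a connected complex, so there is exactly one pattern $\phi$, and $\operatorname{Sch}(\phi)=\operatorname{OP}(V,\to)$.

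This proves (a). It also proves (b), because every $d$-pattern arises in this way from the cell $Z$ obtained by substituting $s_dv$ for each $v$. ∎

**Proposition 4.3.** *Let $(Z,U)$ be a torsion cycle in a torsion-free complex. Choose its dimension $d$ minimal, and then $k=|U|$ minimal. Then $k\ge3$, and there is a $(d+1)$-pattern $\phi$ on $U$ with*
$$E(\phi)\simeq\operatorname{Sch}(\phi)\cong S^{k-2}.$$

*Proof.* Axioms (T1) and (T3) exclude $k=0$ and $k=1$. Suppose that $U=\{g,h\}$. By Proposition 4.2(a), there is a context with hole $g$ and source $Z$. Its target $Z'$ has top set $(Z_d\setminus S_d(g))\sqcup T_d(g)$. By (4.1), the quotient graph of $Z'$ with blocks $T_d(g)$, $S_d(h)$ and singletons is isomorphic to $Z/U$. By minimality, a simple cycle in it passes through both of these blocks. This contradicts (T4).

So $k\ge3$. Consider an ordered partition of $U$ with at least two blocks. Starting at $Z$, each block is available when its turn comes, and it has fewer than $k$ elements. By minimality and Proposition 4.2(a), the partition is realised by a unique composable sequence of $d$-contexts. The partition with one block is not realised.

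These sequences thus form the boundary of the permutohedron, a sphere $S^{k-2}$. It is connected, so all the sequences have the same composite $\phi$. Finally, $E(\phi)\simeq\operatorname{Sch}(\phi)$ by Propositions 4.2(b) and 2.8. ∎

**Remark 4.4.** Steiner's loop-freeness condition [Ste04] says that, for each $d$, the relation (4.1) on generators of dimension at least $d$ has no cycles. Loop-free complexes therefore have no torsion cycles.

### 4.2 Many-to-one computads

**Proposition 4.5.** *In a many-to-one computad, $\operatorname{Sch}(\phi)$ is contractible for every pattern $\phi$ of positive dimension.*

*Proof.* Let $\phi$ be a $d$-pattern on $V$ with target $\psi$. By induction on $d$ and Proposition 2.8, $P_{<d}$ is pastable and $\operatorname{Sch}(\phi)$ is connected. Write $sv$ and $tv$ for $s_{d-1}v$ and $t_{d-1}v$. Each $tv$ is a generator, so we may regard $V$ as a set over $P_{d-1}$.

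A $(d-1)$-context with holes $U\subseteq V$ is a cell of the relabeling of $P_{<d}$ along $P_{d-1}\sqcup U\to P_{d-1}$, and its target is its image in $P^*_{<d}$. By Corollary 2.4(a), the contexts with holes $U$ and target $\chi$ correspond to the injections $U\to H(\chi)$ over $P_{d-1}$.

To follow occurrences through a schedule, relabel $P_{<d}$ along
$$G'=H(\psi)\sqcup\coprod_{v\in V}H(sv)\to P_{d-1}.$$
The inclusions of the summands define lifts $\psi'$ of $\psi$ and $(sv)'$ of $sv$. Suppose that $\chi$ has a lift $\chi'$ in which exactly the elements of some $I\subseteq G'$ occur, each once. The contexts with holes $U$ and target $\chi$ then correspond to the injections $\iota\colon U\to I$ over $P_{d-1}$. The source of such a context lifts to the cell obtained from $\chi'$ by substituting $(su)'$ for each $\iota(u)$. The occurrences in that cell are $(I\setminus\iota U)\sqcup\coprod_{u\in U}H(su)$.

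Now work backwards from $\psi'$. The composable sequences of contexts that end at $\psi$ and whose holes partition $V$ correspond to the following data:

* an injection $\iota\colon V\to G'$ over $P_{d-1}$;
* an ordered partition of $V$ in which $v$ strictly precedes $w$ whenever $\iota(v)\in H(sw)$.

Refinement performs the same substitutions in stages, so it does not change $\iota$. By Lemma 1.5, the sequences form a disjoint union of contractible complexes, and $\operatorname{Sch}(\phi)$ is one of its components. ∎

### 4.3 Two counterexamples

**Example 4.6.** Consider the $3$-computad with objects $w,x,y,z$ and generators
$$a,a'\colon w\to x,\qquad f\colon x\to y,\qquad b,b'\colon y\to z,$$
$$\alpha,\alpha'\colon a\Rightarrow a',\qquad\beta,\beta'\colon b\Rightarrow b',$$
$$A\colon\alpha f\Rrightarrow\alpha'f,\qquad B\colon f\beta\Rrightarrow f\beta'.$$
It is non-unital. In $2$-patterns and $2$-contexts, the holes have the shapes $A\colon af\Rightarrow a'f$ and $B\colon fb\Rightarrow fb'$. No source is empty, so $(\mathrm S_2)$ holds by Proposition 3.2.

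We list the composable sequences of $2$-contexts that start at $\alpha f\beta$ and whose holes partition $\{A,B\}$. A context with one hole is the horizontal composite of that hole with one $2$-generator. So there are two sequences of length two, namely $(A\beta,\alpha'B)$ and $(\alpha B,A\beta')$.

A context with both holes contains no other $2$-generator, so it is one of
$$(Ab)*(a'B)\qquad\text{and}\qquad(aB)*(Ab').$$
Both have source $\alpha f\beta$. They are distinct, because a wire labeled $f$ runs from $A$ to $B$ in the first and from $B$ to $A$ in the second.

We obtain two vertices joined by two edges. Hence there is a $3$-cell $\phi\colon\alpha f\beta\Rrightarrow\alpha'f\beta'$ with $\operatorname{Sch}(\phi)\cong S^1$, and $E(\phi)\simeq S^1$ by Proposition 2.8. This is an Eckmann–Hilton loop in which the whisker $f$ plays the part of the unit.

**Example 4.7.** Let $k\ge3$. We define a hypergraph $R_k$. Its objects are $x,o,y$, and its arrows are
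$$f,f'\colon x\to y,\qquad l_1,\dots,l_k\colon x\to o,\qquad r_1,\dots,r_k\colon o\to y.$$
Draw a disc with upper boundary $f$, lower boundary $f'$ and centre $o$, with the $l_i$ and the $r_i$ numbered from top to bottom. These $2k$ arrows cut the disc into $2k$ sectors. Number them cyclically by $\mathbb Z/2k$, so that sector $0$ touches $f$ and sector $k$ touches $f'$.

An *arc* is a union of one, two or three consecutive sectors. As $k\ge3$, no arc contains both $0$ and $k$. So every arc is a disc with a boundary of one of the forms
$$f\Rightarrow l_ir_j,\qquad l_i\Rightarrow l_j\ (i<j),\qquad r_i\Rightarrow r_j\ (i<j),\qquad l_ir_j\Rightarrow f'.\tag{4.2}$$
For $i\in\mathbb Z/k$, add $2$-generators with the boundaries of the following arcs.

| generator | $p_i,\ p_i'$ | $q_i$ | $\beta_i$ | $\alpha_i$ |
|---|---|---|---|---|
| sectors | $2i$ | $2i+1$ | $2i,\ 2i+1$ | $2i-1,\ 2i$ |

Add the $3$-generators
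$$b_i\colon\{\beta_i\}\to\{p_i,q_i\},\qquad a_i\colon\{q_{i-1},p_i\}\to\{\alpha_i\},$$
$$b'_i\colon\{\beta_i\}\to\{p'_i,q_i\},\qquad a'_i\colon\{q_{i-1},p'_i\}\to\{\alpha_i\},$$
and the $4$-generators $A_i\colon\{b_i,a_i\}\to\{b_i',a_i'\}$.

**Proposition 4.8.** *The hypergraph $R_k$ is a torsion-free complex, and its computad is regular. It has a torsion cycle of dimension $3$ with $U=\{A_1,\dots,A_k\}$ that is minimal in the sense of Proposition 4.3.*

*Proof.* Axiom (T0) is clear. For (T2), the source and target of each $3$-generator tile the same arc. Moreover, both $\{b_i,a_i\}$ and $\{b_i',a_i'\}$ are fork-free and move
$$S_2(A_i)=\{q_{i-1},\beta_i\}\quad\text{to}\quad T_2(A_i)=\{\alpha_i,q_i\}.$$
These two sets tile the arc with sectors $2i-1,2i,2i+1$. Any tiling of an arc is fork-free and moves the source of the arc to its target. This proves (T2).

A failure of (T1), (T3) or (T4) in dimension $d$ would give a cycle of the relation (4.1), and so would a torsion cycle of dimension $d$. For $d=1$ there is no such cycle, because all arrows increase the order $x<o<y$. For $d=2$, every generator of dimension at least two has a $1$-boundary from the list (4.2). The first form has no predecessors, the last has no successors, and along the other two the index increases. So there is no cycle for $d=2$ either.

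Among the $3$-generators, the $b_i,b_i'$ have no predecessors and the $a_i,a_i'$ have no successors. This gives (T1) and (T3) for $d=3$. The relation $T_3(A_i)\triangleleft S_3(A_j)$ forces $j=i+1$, and $S_3(A_j)\triangleleft T_3(A_i)$ forces $i=j+1$. These are incompatible for $k\ge3$, which gives (T4). No two $4$-generators are related by $\triangleleft$. So $R_k$ is a torsion-free complex.

For regularity, we check that for each generator $g$ and each $j<\dim g$, the $j$-source and $j$-target of $g$ are embedded $j$-balls that meet exactly in their common boundary. For $j\le1$ this is visible in (4.2). For $j=2$ they are two tilings of one arc with no common tile and no common interior arrow. For $j=3$, the source of $A_i$ consists of the balls $b_i$ and $a_i$ glued along the disc $p_i$, and the target consists of $b_i'$ and $a_i'$ glued along $p_i'$. They meet exactly in the sphere formed by $q_{i-1},\beta_i,\alpha_i,q_i$.

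Finally, the $\beta_i$ tile the whole disc, and so do the $\alpha_i$. The set of all $b_i$ and $a_i$ is fork-free and moves the first tiling to the second, so it defines a $3$-cell $Z$. The family $U=\{A_1,\dots,A_k\}$ is available at $Z$. The intersection $T_2(A_i)\cap S_2(A_j)$ is nonempty exactly when $j=i+1$, so $Z/U$ is the cycle
$$A_1\to A_2\to\dots\to A_k\to A_1.$$
In any quotient graph of dimension $3$, a singleton block lacks either predecessors or successors. So every torsion cycle involves all of the $A_i$. ∎

## 5 The Pasting Theorems

It remains to translate pastability into statements about compositions and to collect the results.

*Proof of Theorem A.* By Propositions 2.8 and 2.9, condition (4) is equivalent to pastability in the sense of Definition 1.1. Pastability implies (1), and (1) implies (2). Pastability also implies (3), because completion preserves pushouts.

For the converses, we may assume by induction on $n$ that $P_{<n}$ is pastable. Put $W=W(P_{\le n})$. We first note that $W$ and $P^*_{\le n}$ are complete. The number of occurrences of $j$-generators is additive under composition of $j$-cells. So an invertible $j$-cell has no occurrences and lies in the component of an identity. These components are contractible. For $j<n$ this follows from Lemma 2.2, and for $j=n$ from Corollary 2.4(b) and Proposition 2.6 with $V=\emptyset$.

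Thus $W$ is also the pushout in $(\infty,n)$-categories, and (3) implies $W\simeq P_{\le n}^*$.

If (2) holds, apply it to the identity labeling in $\mathbb A=W$. A composition exhibits $W$ as a retract of the levelwise discrete object $P^*_{\le n}$. So $W$ is levelwise discrete, and $W\simeq\pi_0W=P^*_{\le n}$. ∎

*Proof of Theorem B.* Suppose that $P$ has no scalars. Then no relabeling of $P$ has any, so Proposition 3.2 gives $(\mathrm S_2)$. Condition $(\mathrm S_1)$ always holds, and patterns of dimension greater than two have $V=\emptyset$. Theorem A applies.

Conversely, let $\psi\colon1_x\Rightarrow1_x$ be a scalar, and take linear lifts $\phi_1,\phi_2$ of it on two copies of a set $V\ne\emptyset$. By the Eckmann–Hilton argument, $\phi_1*\phi_2=\phi_2*\phi_1$. So this linear lift of $\psi*\psi$ is fixed by a permutation that exchanges the two copies. By Corollary 2.4(b), $E(\psi*\psi)$ has a nontrivial connected covering. Hence $P$ is not pastable. ∎

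*Proof of Theorem C.* If there is no torsion cycle, condition (4) of Theorem A holds by Proposition 4.2(b). If there is one, it fails by Proposition 4.3. ∎

*Proof of Theorem D.* Combine Proposition 4.5 with Theorem A. ∎

*Proof of Theorem E.* Part (a) is Example 4.6. For (b), the $3$-skeleton of $R_k$ is pastable by Propositions 4.8, 4.2(b) and 2.8. So $W(R_k)$ is the free $(\infty,4)$-category on $R_k$. The pattern $\phi$ of Proposition 4.3 uses each $A_i$ once, so it is a $4$-cell of $R_k^*$. Its component in the space of $4$-cells of $W(R_k)$ is $E(\phi)\simeq S^{k-2}$. ∎
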